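# The multigraded regularity of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flag variety lies in a product of projective spaces by its Plücker coordinates, so its Castelnuovo–Mumford regularity is a region in a lattice. Davis has asked for this region in the case of complete flags. For every flag variety of type $A$ in characteristic zero, we give an explicit polyhedron $P$ containing the region. We prove that a lattice point of $P$ is regular unless two of the defining inequalities, in a prescribed relative position, are both nearly tight. For complete flags this gives $P+(1,\dots,1)\subset\operatorname{reg}\subset P$, and the translation cannot be shortened by any constant factor. We also determine the region for complete flags of types $B$, $C$ and $D$, up to a translation independent of the rank.

## 1. Introduction

Castelnuovo–Mumford regularity was extended to multigraded settings by Hoffman and Wang [HW04] and by Maclagan and Smith [MS04]. On a product of projective spaces it governs virtual resolutions and truncations of modules (cf. [BES20], [BCS26]). It is difficult to compute even for curves and complete intersections (cf. [Cob24], [CN20]).

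The closest earlier work is that of Davis [Dav26]. She studies the complete flag variety in its Plücker embedding and asks for its regularity region (Questions 1.1 and 2.13 there). Bott's theorem computes the cohomology of each line bundle. However, the definition of regularity involves many twists at once, and a priori every permutation imposes a condition. We show that, apart from a thin set of degrees, only the permutations that reverse a single interval matter.

We work over an algebraically closed field $\mathbb K$ of characteristic zero. Fix positive integers $m_1,\dots,m_r$ with sum $n$, where $r\ge2$. Let $F$ be the variety of flags $0=V_0\subset\dots\subset V_r=\mathbb K^n$ with $\dim V_i/V_{i-1}=m_i$. For $d\in\mathbb Z^{r-1}$ and an interval $I=[a,b]\subset[1,r]$, set
$$d(I):=\sum_{a\le j<b}d_j,\qquad q(I):=\sum_{a\le j<b}(m_j+m_{j+1}),$$
$$e(I):=\sum_{a\le i<j\le b}m_im_j,\qquad m^\circ(I):=\sum_{a<i<b}m_i .$$
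Write $\sigma_I(d):=d(I)+q(I)-e(I)$, and define
$$P:=\{d\in\mathbb Z^{r-1}:\ \sigma_I(d)\ge1\ \text{ for all intervals with }|I|\ge2\}.$$

An interval with $|I|\ge2$ is *critical* for $d$ if $\sigma_I(d)\le m^\circ(I)$. Two intervals are *linked* if they have at least two common elements, different left endpoints and different right endpoints.

**Theorem 1.1.** *We have $\operatorname{reg}(F)\subset P$. Conversely, every $d\in P$ without two linked critical intervals belongs to $\operatorname{reg}(F)$.*

The first inclusion is a direct use of Bott's theorem, and we claim no novelty for it. The main point is the converse.

For the complete flag variety $\mathrm{Fl}_n$, where all $m_i=1$, the polyhedron is given by
$$d(I)\ge\binom{|I|-2}{2},\tag{1}$$
and $I$ is critical exactly when $d(I)<\binom{|I|-1}{2}$.

Theorem 1.1 answers Davis's question exactly outside finitely many affine subspaces of codimension two. It answers it everywhere up to translation by $\mathbf 1:=(1,\dots,1)$. It falls short of a full answer in one respect: it does not decide the points with linked critical intervals. Some of them are not regular.

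### Organization

Section 2 fixes the setting. Section 3 contains the combinatorial lemma on which the proofs rest. Section 4 proves Theorem 1.1 and its consequences, and Section 5 treats the other classical groups. Section 6 gives examples showing that the exceptional set is needed.

## 2. General setting

Let $L_j:=\det(V_j)^*$, the pullback of $\mathcal O(1)$ from the $j$-th Plücker space. For $\lambda\in\mathbb Z^{r-1}$, set $\mathcal O(\lambda):=\bigotimes L_j^{\lambda_j}$. Write $|u|:=\sum u_j$ and $t_+:=\max(t,0)$.

**Definition 2.1.** The region $\operatorname{reg}(F)$ consists of the $d$ such that $H^i(F,\mathcal O(d-u))=0$ for all $i>0$ and all $u\in\mathbb N^{r-1}$ with $|u|=i$.

The same definition applies to any projective variety with a list of globally generated line bundles. The multigraded form of Mumford's lemma states that the region is stable under adding vectors with nonnegative entries ([MS04]; [HSS06, Thm. 2.1]).

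**Lemma 2.2.** *If $d$ is regular and $H^i(\mathcal O(\lambda))\neq0$ with $i>0$, then $\sum_j(d_j-\lambda_j)_+>i$.*

*Proof.* Otherwise, choose $u$ with $u_j\ge(d_j-\lambda_j)_+$ and $|u|=i$. Then $\lambda+u\ge d$, so $\lambda+u$ is regular. This forces $H^i(\mathcal O(\lambda))=0$. ∎

For a sequence of real numbers $X=(X_1,\dots,X_r)$, set
$$\operatorname{inv}(X):=\sum_{a<b,\ X_a>X_b}m_am_b .$$

**Theorem 2.3** (Bott [Bot57]). *Given $\lambda\in\mathbb Z^{r-1}$, choose $X$ with*
$$X_{j+1}-X_j=\lambda_j+\tfrac12(m_j+m_{j+1}).\tag{2}$$
*If $|X_a-X_b|<\frac12(m_a+m_b)$ for some $a\ne b$, then all cohomology of $\mathcal O(\lambda)$ vanishes. Otherwise $H^i(F,\mathcal O(\lambda))\ne0$ exactly for $i=\operatorname{inv}(X)$.*

This is the usual statement in other coordinates. The weight $\lambda+\rho$ of $\mathrm{GL}_n$ consists of $r$ strings of consecutive integers, the $i$-th of length $m_i$ and center $-X_i$. It is nonsingular exactly when the strings are disjoint.

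## 3. Combinatorial tools

Fix distinct real numbers $X_1,\dots,X_r$. An interval $I=[a,b]$ is *inverted* if $X_a>X_b$. In that case its *range* is the real segment $R_I:=[X_b,X_a]$, and we set
$$o(I):=\sum_{i\in I,\ X_i\notin R_I}m_i .$$
Observe that $o(I)\le m^\circ(I)$.

The next lemma compares $X$ with a sequence that reverses disjoint intervals. Its merging step is an ordered version of Zykov's symmetrization [Zyk49]. The term $o(B)$ comes from a rule for breaking ties, and it is what gives exact inequalities in Theorem 1.1.

**Lemma 3.1.** *Let $\mathcal C$ be a possibly empty set of inverted intervals. Assume that any two members of $\mathcal C$ with at least two common elements have nested ranges. Then there is a partition $\mathcal F$ of $[1,r]$ into singletons and inverted intervals such that*
$$\sum_{B\in\mathcal F}e(B)\ \ge\ \operatorname{inv}(X)+\sum_{B\in\mathcal F\cap\mathcal C}o(B).$$

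*Proof.* A *state* is a partition of $[1,r]$ into consecutive intervals $B_1,\dots,B_s$, called blocks, together with distinct real values $\xi_1,\dots,\xi_s$ satisfying
$$X_{\min B_k}\ \ge\ \xi_k\ \ge\ X_{\max B_k}.\tag{3}$$
The *mass* of $B_k$ is $M_k:=\sum_{i\in B_k}m_i$. The *score* of the state is
$$\sum_k e(B_k)+\sum_{k<l,\ \xi_k>\xi_l}M_kM_l .$$
We start with singletons and $\xi_i=X_i$. This state has score $\operatorname{inv}(X)$.

Suppose that $\xi_k>\xi_{k+1}$. We merge $B_k$ and $B_{k+1}$, and give their union one of the two values $\xi_k,\xi_{k+1}$. Both choices preserve (3). Define the integer-valued function
$$g(\xi):=\sum_{l<k,\ \xi_l>\xi}M_l+\sum_{l>k+1,\ \xi_l<\xi}M_l .$$
Let $\xi$ be the chosen value, $\xi'$ the discarded value, and $M'$ the mass of the block that carried $\xi'$. Since
$$e(B_k\cup B_{k+1})=e(B_k)+e(B_{k+1})+M_kM_{k+1},$$
the score changes by
$$M'\,\bigl(g(\xi)-g(\xi')\bigr).\tag{4}$$

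We choose the value as follows.

1. If $g(\xi_k)\ne g(\xi_{k+1})$, we keep the value at which $g$ is larger.
2. Otherwise, consider the members of $\mathcal C$ that contain $B_k\cup B_{k+1}$. Their ranges form a chain. Hence the set of these ranges containing $\xi_k$ and the set containing $\xi_{k+1}$ are comparable under inclusion. We keep a value for which this set is smallest.

The score never decreases. The process stops when $\xi_1<\dots<\xi_s$. Let $\mathcal F$ be the final partition. Its score is $\sum e(B)$, and by (3) each of its blocks is a singleton or is inverted.

It remains to bound the increase of the score. Fix $I\in\mathcal F\cap\mathcal C$. At every stage, $I$ is a union of blocks. Let $\omega$ be the total mass of the blocks in $I$ whose value lies outside $R_I$. Initially $\omega=o(I)$, and at the end $\omega=0$ by (3).

A merge can decrease $\omega$ only if it takes place inside $I$, with $\xi\in R_I$ and $\xi'\notin R_I$. The decrease is then $M'$. Rule 2 never makes such a choice, so $g(\xi)\ge g(\xi')+1$. By (4), the score increases by at least $M'$.

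Thus the merges inside $I$ increase the score by at least $o(I)$. Different members of $\mathcal F\cap\mathcal C$ involve different merges, so these gains add. ∎

## 4. The regularity region in type $A$

*Proof of Theorem 1.1.* Let $d$ be regular, and let $I=[a,b]$ with $a<b$. Take $\lambda_j=-(m_j+m_{j+1})$ for $a\le j<b$, and $\lambda_j\gg0$ otherwise. By Theorem 2.3, $\mathcal O(\lambda)$ has nonzero cohomology in degree $e(I)$. Lemma 2.2 gives $d(I)+q(I)>e(I)$. Hence $d\in P$.

Conversely, let $d\in P$ have no two linked critical intervals. Suppose that $H^i(F,\mathcal O(d-u))\ne0$, with $u\in\mathbb N^{r-1}$ and $i>0$. It suffices to prove that $|u|>i$.

Let $X$ be the sequence attached to $\lambda=d-u$ by (2). Then $i=\operatorname{inv}(X)$, and the segments of length $m_l$ centered at $X_l$ have disjoint interiors.

Let $B=[a,b]$ be inverted. Summing (2) over $a\le j<b$ gives
$$u(B)=d(B)+\tfrac12q(B)+X_a-X_b .$$
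If $a<l<b$ and $X_l\in R_B$, the segment centered at $X_l$ lies between those centered at $X_b$ and $X_a$. Therefore
$$X_a-X_b\ \ge\ \tfrac12(m_a+m_b)+m^\circ(B)-o(B)=\tfrac12q(B)-o(B).$$
We obtain
$$u(B)\ \ge\ e(B)+\sigma_B(d)-o(B).\tag{5}$$

Let $\mathcal C$ be the set of intervals that are both inverted and critical. Two members with at least two common elements are not linked. They therefore share their left or their right endpoint, so their ranges are nested. Let $\mathcal F$ be the partition given by Lemma 3.1. Since $i>0$, it contains an inverted interval.

If $B\in\mathcal F$ is inverted and not critical, then $\sigma_B(d)>m^\circ(B)\ge o(B)$, and (5) gives $u(B)>e(B)$. If $B\in\mathcal F\cap\mathcal C$, then $\sigma_B(d)\ge1$, and (5) gives $u(B)>e(B)-o(B)$. The blocks are disjoint and $u\ge0$, so
$$|u|\ \ge\ \sum_{B\in\mathcal F}u(B)\ >\ \sum_{B\in\mathcal F}e(B)-\sum_{B\in\mathcal F\cap\mathcal C}o(B)\ \ge\ i.\qquad∎$$

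**Corollary 4.1.** *We have*
$$P+(0,m_2,\dots,m_{r-1})\ \subset\ \operatorname{reg}(F)\ \subset\ P.$$
*In particular, $P+\mathbf 1\subset\operatorname{reg}(\mathrm{Fl}_n)\subset P$. Moreover, $P\setminus\operatorname{reg}(F)$ lies in finitely many affine subspaces of codimension two.*

*Proof.* The translation increases each $\sigma_I$ by at least $m^\circ(I)$, so no interval remains critical. At a point of $P\setminus\operatorname{reg}(F)$, there are distinct intervals $I,J$ with $1\le\sigma_I,\sigma_J\le n$. The linear forms $d(I)$ and $d(J)$ are independent. ∎

**Corollary 4.2.** *The equality $\operatorname{reg}(F)=P$ holds whenever $r\le3$, and also for $\mathrm{Fl}_4$.*

*Proof.* For $r\le3$ there are no linked intervals. For $r=4$, intervals with two elements are never critical on $P$, so only the pair $[1,3],[2,4]$ matters. For $\mathrm{Fl}_4$, if both are critical then $d_1+d_2=d_2+d_3=0$. This gives $d=0$, which is not in $P$. ∎

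**Corollary 4.3.** *The vector $(k,\dots,k)$ lies in $\operatorname{reg}(\mathrm{Fl}_n)$ if and only if $2k\ge n-3$.*

*Proof.* For $|I|=s$ we have $\sigma_I=(s-1)(k+2-s/2)$. Thus the stated inequality is equivalent to membership in $P$. When it holds, $\sigma_I\ge s-1>m^\circ(I)$ for every $s<n$. Only $[1,n]$ can be critical, and Theorem 1.1 applies. ∎

## 5. The other classical groups

Let $G$ be simply connected of type $B_n$, $C_n$ or $D_n$. We take the regularity of $G/B$ with respect to the fundamental line bundles.

Number the nodes of the Dynkin diagram $0,\dots,n-1$. In standard coordinates, the simple coroots are $x_{j+1}-x_j$ for $1\le j<n$. At node $0$ the coroot is
$$2x_1\ \text{ in type }B,\qquad x_1\ \text{ in type }C,\qquad x_1+x_2\ \text{ in type }D.$$
The coordinates of $\rho$ are then $\rho_k=k-\frac12$, $k$ and $k-1$, respectively. By Bott's theorem, $H^i(\mathcal O(\lambda))\neq0$ if and only if no coroot vanishes on $\lambda+\rho$ and exactly $i$ positive coroots are negative on it.

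For $d\in\mathbb Z^n$, let $y_1,\dots,y_n$ be the coordinates of the weight $\sum d_j\omega_j$. Let $Q$ be the set of $d\in\mathbb N^n$ satisfying:

- **(a)** $\sum_{j\in J}d_j\ge\binom{|J|+1}{2}$ for every connected subdiagram $J$ of type $A$;
- **(b)** $y_k\ge k^2$ for all $k$, with $k=1$ omitted in type $D$.

**Theorem 5.1.** *We have $Q\subset\operatorname{reg}(G/B)\subset Q-14\cdot\mathbf 1$.*

*Proof.* Let $d\in Q$ and $Y:=y+\rho$. In type $D$ we may assume $d_0\ge d_1$ by symmetry, so that $Y_1\ge0$. Suppose that $H^i(\mathcal O(d-u))\ne0$ with $u\ge0$ and $i>0$. Let $x$ be the coordinate vector of $d-u+\rho$.

Form the sequence
$$Z:=(-x_n,\dots,-x_1,\,0,\,x_1,\dots,x_n),$$
omitting the middle zero in type $D$. Form $W$ from $Y$ in the same way, and give every position mass $1$.

Each positive coroot that is negative on $x$ accounts for two inversions of $Z$, so $\operatorname{inv}(Z)\ge2i$. The consecutive differences of $W-Z$ are $u_1,\dots,u_{n-1}$, each occurring twice, together with:

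- $u_0/2$ twice, in type $B$;
- $u_0$ twice, in type $C$;
- $u_0-u_1$ once, in type $D$.

Their positive parts sum to at most $2|u|$.

We claim that $W$ increases by at least $\binom{|I|}{2}$ along each interval $I$, except possibly along the two middle positions in type $D$. For intervals strictly on one side of the middle, this follows from (a). In types $B$ and $C$, condition (b) gives $Y_k\ge k^2+k/2$. Hence, with $Y_0:=0$,
$$Y_a+Y_b\ge\binom{a+b+1}{2}\qquad(a,b\ge0).$$
In type $D$ we have $Y_1\ge0$ and $Y_k\ge k^2$ for $k\ge2$. Hence $Y_a+Y_b\ge\binom{a+b}2$ for $a,b\ge1$, unless $a=b=1$. This proves the claim.

Apply Lemma 3.1 to $Z$, with $\mathcal C=\emptyset$. If $x_1=0$ in type $D$, first separate the two zeros slightly, in increasing order; this does not change the inversions.

Along each inverted block $I$, the sequence $W-Z$ increases by more than $\binom{|I|}2$. The only possible exception is the middle pair in type $D$, where the increase is $2Y_1-2x_1\ge1=\binom22$. Since $\operatorname{inv}(Z)\ge2$, that pair cannot be the only inverted block. Summing over the blocks gives
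$$2|u|>\operatorname{inv}(Z)\ge2i.$$
Thus $d$ is regular.

Conversely, let $d$ be regular, and let $J$ be a connected subdiagram of type $A$. Let $w_J$ be the longest element of its Weyl group. Let $\nu$ be a dominant weight that vanishes on $J$ and is very large at the other nodes. Applying Lemma 2.2 to $\lambda=w_J(\nu+\rho)-\rho$ gives
$$\sum_{j\in J}(d_j+2)>\binom{|J|+1}2 .$$
Hence $d\ge0$, and $d+14\cdot\mathbf 1$ satisfies (a).

For the indices occurring in (b) we have $14\rho_k\ge7k$. It therefore remains to show that $y_k\ge k^2-7k$. This is clear for $k\le7$.

For $k\ge8$, set $Y:=y+\rho$, $x_1:=Y_1$ and $x_2:=Y_2$. The coset $Y_2+\mathbb Z$ has $k$ elements in $[-k,0)$. Choose $x_3>\dots>x_k$ among them, with absolute values different from $|Y_1|$ and $Y_2$. Choose $x_{k+1},\dots,x_n$ in the same coset, positive and increasing very rapidly.

Then $x$ is nonsingular, and at least $(k-2)(k-3)$ positive coroots are negative on it. For $\lambda=x-\rho$ we have
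$$\sum_j(d_j-\lambda_j)_+=Y_k-x_k\le y_k+2k.$$
Lemma 2.2 gives $y_k+2k>(k-2)(k-3)$, which implies the required bound. ∎

## 6. Examples

In this section $F=\mathrm{Fl}_n$.

**Example 6.1.** For $n=5$, the vector $d=(2,0,0,1)$ satisfies (1). Take $u=(0,2,4,0)$. The sequence attached to $d-u$ is $X=(2,5,4,1,3)$, which has $6=|u|$ inversions. Hence $d$ is not regular. Here $[1,4]$ and $[2,5]$ are linked and critical.

Appending large coordinates and applying Lemma 2.2 gives a non-regular point of $P$ for every $n\ge5$. With Corollary 4.2, we conclude that $\operatorname{reg}(\mathrm{Fl}_n)=P$ if and only if $n\le4$.

The next result shows that the translation in Corollary 4.1 is asymptotically optimal.

**Proposition 6.2.** *Let $h\ge9$ and $n=h^3+h^2+2h$. There is a non-regular $d$ such that the real vector $d-(1-9/h)\mathbf 1$ satisfies (1).*

*Proof.* Set $\mu:=h^2(h+1)$, which is even, and $\gamma:=\mu-h$. Define $c_j:=\gamma$ for the first $h$ and the last $h$ indices, and $c_j:=\mu/2$ for the remaining $\mu-1$ indices. Put $d:=c-\mathbf 1$.

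Let $X$ be the concatenation of three sequences:

1. the numbers $(i-1)\gamma+h^2+1$, for $i=1,\dots,h$;
2. the $\mu$ numbers $i\gamma+t$, for $0\le i\le h$ and $1\le t\le h^2$, in decreasing order;
3. the numbers $i\gamma$, for $i=1,\dots,h$.

These numbers are distinct, because $h^2+1<\gamma$. A middle term $i\gamma+t$ is smaller than exactly $h-i$ terms of the first sequence, and larger than exactly $i$ terms of the third. There are $\binom h2$ inversions between the first and third sequences. Thus
$$\operatorname{inv}(X)=\binom\mu2+h\mu+\binom h2 .$$

Let $\lambda$ correspond to $X$ by (2). We have $X_{j+1}-X_j\le c_j$ for all $j$, so
$$\sum_j(d_j-\lambda_j)_+=\sum_jc_j-(X_n-X_1)=\binom\mu2+h\mu+1\le\operatorname{inv}(X).$$
By Lemma 2.2, $d$ is not regular.

Now let $|I|=k+1$ with $k\ge1$, and set $\delta:=\binom{k+1}2-c(I)$. Inequality (1) for the translated vector is equivalent to
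$$\delta+1\le 9k/h .$$
If $k\le\mu/2$, then $c_j\ge\mu/2$ gives $\delta\le-1$, and the inequality holds.

If $k>\mu/2$, suppose that $c(I)$ has $p$ terms equal to $\mu/2$ and $s$ terms equal to $\gamma$. Since $p\le\mu-1$ and $s\le2h$,
$$\delta=\frac{p(p+1-\mu)}2+s\Bigl(p-\mu+h+\frac{s+1}2\Bigr)\le4h^2 .$$
Finally, $9k/h>9h^2/2\ge4h^2+1$. ∎

## 7. Final remarks

The polyhedron $P$ has only $\binom r2$ defining inequalities, so the criterion of Theorem 1.1 can be checked in time polynomial in $r$.

The sufficient condition $d(I)\ge\binom{|I|-1}2$ for $\mathrm{Fl}_n$ is close to optimal. The non-regular vectors of Proposition 6.2 miss each of these inequalities by at most $4h^2\le4n^{2/3}$.

What remains open is an exact description of the regular points that have linked critical intervals. The examples show that it must involve permutations other than reversals of intervals.
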